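\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Que}{{\mathbf{Q}}}
\newcommand{\Zee}{{\mathbf{Z}}}
\newcommand{\gothp}{{\mathfrak{p}}}
\newcommand{\gothq}{{\mathfrak{q}}}

\begin{document}

\title[A short proof of the criterion for local imprimitivity]
{A short proof of the criterion for\\ local $\ell$-imprimitivity on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jones, Pappalardi and Stevenhagen showed that there are exactly three
reasons why a point on an elliptic curve over a number field can generate
a subgroup of index divisible by a given prime $\ell$ modulo almost all
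primes.

We give a short proof of their theorem. It counts the directions in which
the Galois group moves the $\ell$-torsion points. The three reasons arise
from having no direction, one direction, or more than one.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

\noindent
Artin's primitive root problem asks how often a given rational number
generates the multiplicative group modulo a prime. In 1977, Lang and
Trotter \cite{LT} posed the same question for a point on an elliptic curve.
In both settings, one starts by asking whether a single prime number $\ell$
can stand in the way.

Let $E$ be an elliptic curve over a number field $K$, and write $k_\gothp$
for the residue field of a prime $\gothp$ of $K$. Following \cite{JPS}, we
call $P\in E(K)$ \emph{locally $\ell$-imprimitive} if its reduction
$\overline P$ satisfies
\[
\ell \mid [E(k_\gothp):\langle \overline P\rangle]
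\]
for almost all $\gothp$, that is, with finitely many exceptions.
The main theorem of Jones, Pappalardi and Stevenhagen
\cite[Theorem 1.2]{JPS} describes these points in global terms.

\begin{theorem}
\label{thm:main}
Let $E$ be an elliptic curve over a number field $K$, and let $\ell$ be
prime. A point $P\in E(K)$ is locally $\ell$-imprimitive exactly when one
or more of the following statements is true:
\begin{enumerate}
\item[A.]
$P$ lies in $\ell E(K)$, and $E(K)$ has an element of order $\ell$;
\item[B.]
all $\ell$-torsion points of $E$ are $K$-rational;
\item[C.]
$P$ lies in $\phi[E'(K)]$ for some $K$-isogeny $\phi\colon E'\to E$ whose
kernel is generated by a $K$-rational point of order $\ell$.
\end{enumerate}
\end{theorem}

\noindent
In \cite{JPS} the point $P$ is assumed to have infinite order; we will not
need this. As reported there, the first instances of Condition C were found
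numerically by Meleleo \cite{Meleleo}, for $\ell=2$ and $K=\Que$.

The proof in \cite{JPS}, which is the only earlier one we know of, attaches
a 3-dimensional Galois representation to $P$ and expresses local
$\ell$-imprimitivity as a rank condition on it \cite[Lemma 2.3]{JPS}.
Its central step is a lemma on the invariants and coinvariants of linear
groups, in a generality suggested by Lenstra \cite[Lemma 4.1]{JPS}; see also
\cite[Section 2]{CJPS}. That lemma is proved by contradiction, with the help
of two auxiliary subgroups. Each of its two outcomes is then subdivided and
translated back into a statement on points, and a further analysis of the
representation shows that Condition C is sufficient.

The proof below needs neither that representation nor that lemma.
It lets the Galois group permute the $\ell^2$ solutions of $\ell Q=P$, and
uses one fact about this action: an automorphism $\sigma$ that is
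non-trivial on $E[\ell]$ fixes exactly $\ell$ solutions
(Section~\ref{S:fixed}). It then moves all solutions in a single
\emph{direction} $(\sigma-1)E[\ell]$. Two automorphisms with different
directions can only agree at a point that both of them fix, and this
observation yields Condition B, C or A according as the number of directions
is 0, 1 or larger (Section~\ref{S:proof}). The converse is a point count
without Galois theory. As the directions do not depend on $P$, the same proof
handles subgroups of $E(K)$ of any rank when Condition B fails
(Section~\ref{S:further}).

\medskip\noindent
Several ingredients are not new. The action on the solutions of $\ell Q=P$
goes back to Lang and Trotter \cite{LT}, and Lemma~\ref{lem:fixed} comes
from one half of their criterion for $\ell$ to divide the index; we prove it
in full. The alternative between a common direction and common fixed points
is the geometric counterpart of the alternative in \cite[Lemma 4.1]{JPS},
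which extends an exercise of Serre \cite[p.~I-2]{Serre}. The way we obtain it
is a variant of the classical remark that two linear maps of rank one whose
difference has rank one share their image or their kernel.

\section{Fixed points of Frobenius}
\label{S:fixed}

\noindent
For $P\in E(K)$, we put
\[
U=E[\ell](\overline K)
\qquad\text{and}\qquad
X=\{Q\in E(\overline K): \ell Q=P\}.
\]
Then $X$ is a coset of $U\cong(\Zee/\ell\Zee)^2$, and $U$ is the set of
differences of elements of $X$. The group $G=\Gal(L/K)$ of the finite Galois
extension $L=K(X)$ therefore acts on both sets. We write $U^\sigma$ and
$X^\sigma$ for the sets of fixed points of $\sigma\in G$, and define
\[
S=\{\sigma\in G: U^\sigma\ne U\}.
\]
If $S$ is non-empty, it is the complement of a proper subgroup, so it
generates $G$.

\begin{lemma}
\label{lem:fixed}
If $P$ is locally $\ell$-imprimitive, then $\#U^\sigma=\#X^\sigma=\ell$ for
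all $\sigma\in S$.
\end{lemma}

\begin{proof}
By the Chebotarev density theorem, $\sigma$ is the Frobenius of infinitely
many primes $\gothq$ of $L$. Choose one that lies over a prime
$\gothp\nmid\ell$ of good reduction for which $\langle\overline P\rangle$
has index divisible by $\ell$ in $M=E(k_\gothp)$.
Reduction modulo $\gothq$ is injective on $U$ \cite[VII.3.1]{Silverman}, so
it maps $U$ and $X$ bijectively onto the sets of all $\ell^2$ solutions of
$\ell R=O$ and of $\ell R=\overline P$ on the reduced curve. Under these
bijections, the fixed points of $\sigma$ correspond to the solutions in $M$.

As $M$ is finite, we have $\#(M/\ell M)=\#M[\ell]=\#U^\sigma\le\ell$.
By the choice of~$\gothp$, the point $\overline P$ does not generate
$M/\ell M$. This forces $\#M[\ell]=\ell$ and $\overline P\in\ell M$, so both
equations have exactly $\ell$ solutions in $M$.
\end{proof}

\noindent
In the situation of the lemma, the group $D_\sigma=(\sigma-1)U\cong
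U/U^\sigma$ has order $\ell$. We call it the \emph{direction} of
$\sigma\in S$. Picking any $Q_0\in X^\sigma$, we see that
\begin{equation}
\label{eq:move}
\sigma Q-Q=(\sigma-1)(Q-Q_0)\in D_\sigma
\qquad\text{for all } Q\in X.
\end{equation}

\section{Proof of Theorem \ref{thm:main}}
\label{S:proof}

\begin{proof}[Proof of necessity]
Let $P$ be locally $\ell$-imprimitive, and count the different directions
$D_\sigma$ with $\sigma\in S$.

\medskip\noindent
{\bf No direction.}
Then $S$ is empty, which is Condition B.

\medskip\noindent
{\bf One direction $D$.}
By \eqref{eq:move}, the elements of $S$ preserve every coset of $D$ in $X$,
and by the definition of $D$ they preserve every coset of $D$ in $U$.
As $S$ generates $G$, all these cosets, including $D$ itself, are Galois
stable. Hence the quotient isogeny $\psi\colon E\to E'=E/D$ is defined over
$K$ \cite[III.4.12--13]{Silverman}, and it maps both $X$ and $U$ into
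$E'(K)$. Its dual $\phi\colon E'\to E$ is a $K$-isogeny with
$\phi\psi=[\ell]$ \cite[III.6.1]{Silverman}. So $\ker\phi=\psi[U]$ is a
subgroup of $E'(K)$ of order $\ell$, and $P=\phi(\psi Q)$ for any $Q\in X$.
This is Condition C.

\medskip\noindent
{\bf More than one direction.}
Take any $\sigma,\tau\in S$ with $D_\sigma\ne D_\tau$. They act differently
on $U$, so $\tau^{-1}\sigma$ is in $S$. By Lemma~\ref{lem:fixed} there are
$\ell$ points $Q\in X$ with $\sigma Q=\tau Q$, and for these
\eqref{eq:move} gives
\[
\sigma Q-Q=\tau Q-Q\in D_\sigma\cap D_\tau=0.
\]
These $\ell$ points thus make up both $X^\sigma$ and $X^\tau$:
\emph{elements with different directions have the same fixed points}.
Every element of $S$ differs in direction from $\sigma$ or from~$\tau$, so
$X^\sigma$ is fixed pointwise by $S$, and hence by $G$. For distinct
$Q,Q'\in X^\sigma\subset E(K)$ we have $P=\ell Q$, and $Q-Q'$ has order
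$\ell$. This is Condition A.
\end{proof}

\begin{proof}[Proof of sufficiency]
Under Condition B, almost all groups $E(k_\gothp)$ contain
$(\Zee/\ell\Zee)^2$, so their cyclic subgroups have index divisible
by $\ell$.

Under Condition A or C, we have $P\in\phi[E'(K)]$ for a $K$-isogeny
$\phi\colon E'\to E$ that kills a $K$-rational point of order $\ell$; for A
we take $\phi=[\ell]$. For almost all~$\gothp$, the reduction of $\phi$ is
an isogeny, and the induced homomorphism
\[
E'(k_\gothp)\longrightarrow E(k_\gothp)
\]
has a point of order $\ell$ in its kernel and $\overline P$ in its image.
Elliptic curves that are isogenous over a finite field have the same number
of points over that field \cite[Exercise~5.4(a)]{Silverman}: this number is
$\deg(1-F)$ for the Frobenius endomorphism $F$, and isogenies over the field
commute with $1-F$. The index of the image therefore equals the order of the
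kernel, so it is divisible by $\ell$. The same then holds for the index of
$\langle\overline P\rangle$.
\end{proof}

\section{Further consequences}
\label{S:further}

\noindent
Since the order of $P$ played no role, we may take $P$ to be the zero point.

\begin{example}
For $P=O$, Theorem~\ref{thm:main} says that $\ell$ divides $\#E(k_\gothp)$
for almost all $\gothp$ if and only if $E$, or a curve that is
$\ell$-isogenous to $E$ over $K$, has a $K$-rational point of order $\ell$.
We recover the prime case, due to Serre \cite[pp.~I-2 and IV-6]{Serre}, of a
theorem of Katz \cite{Katz}.
\end{example}

\noindent
The case distinction in Section~\ref{S:proof} only involves the Galois
action on $U$. When Condition B fails, a single isogeny therefore accounts
for all locally $\ell$-imprimitive points.

\begin{corollary}
Suppose that $\ell$ divides $\#E(k_\gothp)$ for almost all $\gothp$, and
that Condition~{\rm B} fails. Then there is a $K$-isogeny
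$\phi\colon E'\to E$, of degree $\ell$ or equal to $[\ell]$, such that for
every subgroup $\Gamma\subset E(K)$ we have
\[
\ell\mid[E(k_\gothp):\overline\Gamma]\ \text{ for almost all }\gothp
\quad\Longleftrightarrow\quad
\Gamma\subset\phi[E'(K)].
\]
\end{corollary}

\begin{proof}
The point $O$ is locally $\ell$-imprimitive, and there is at least one
direction. If there is exactly one, let $\phi$ be dual to $E\to E/D$.
Otherwise, let $\phi=[\ell]$. The proof of necessity shows that $\ker\phi$
contains a $K$-rational point of order $\ell$, and that every locally
$\ell$-imprimitive point lies in $\phi[E'(K)]$. If $\Gamma$ satisfies the
condition on the left, all its elements are locally $\ell$-imprimitive, and
the inclusion on the right follows. Conversely, the proof of sufficiency
shows that the reduction of $\phi[E'(K)]$ has index divisible by $\ell$ for
almost all $\gothp$.
\end{proof}

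\end{document}
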